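\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=3cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oP}{\overline{\mathbb{P}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cF}{\mathcal{F}^\omega}
\newcommand{\cP}{\mathcal{P}^\omega}
\newcommand{\cW}{\mathcal{W}^\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\QFER}{\mathsf{QF}\text{-}\mathsf{ER}}
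\newcommand{\DC}{\mathsf{DC}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\mx}{\mathrm{mx}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Proof mining and countable additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metatheorem of Neri and Pischke extracts computable bounds, independent of the underlying space, from proofs about finitely additive probability contents. We prove such a metatheorem for the theory of probability measures itself. Proofs may use a $\sigma$-algebra with actual countable unions, countable additivity, full extensionality, and quantifier-free and dependent choice in all finite types. If the theorem proved speaks only of an algebra of events and of parameters whose arguments are numbers, points or events, then one obtains a bar-recursive bound which is uniform in the space and valid even for contents. For a weakly extensional fragment with restricted induction and recursion, the bound is definable in G\"odel's $\mathsf{T}$, and this is optimal. Counterexamples show that the restrictions on the theorem cannot be dropped. The main tool is a type structure in which countable unions coexist with both choice principles, although they are inconsistent with bar recursion.
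\end{abstract}

\maketitle

\section{Introduction}

Proof mining seeks quantitative information in proofs that appear to provide none. Its logical metatheorems guarantee that a proof of a $\forall\exists$-statement in a suitable system yields a computable bound, and that this bound depends on very few of the data involved (see \cite{Koh2005,Koh2008}). Neri and Pischke \cite{NP} brought probability theory within the scope of this method. Their system $\cF[\PP]$ treats a sample space, an algebra of events and a finitely additive probability content, and the bounds it yields are independent of all three.\\

Proofs in probability theory, however, are written for measures. They form the event on which a sequence converges, discard countably many null sets, and pass to limits under the measure. In \cite{NP}, a countable union is only specified as an upper bound of its terms that lies below every provable upper bound. One cannot infer that a point of the union lies in one of the terms, and countable additivity is not available. There is a good reason for this. Actual countable unions decide number quantifiers and so produce Feferman's search operator $\mu$. This operator has no majorant and is inconsistent with Spector's bar recursion, and these are the two tools on which the metatheorem rests.

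We show that uniform bounds can be extracted nevertheless. Our system $\cP$ adds to $\cF[\PP]$ a $\sigma$-algebra containing the given algebra, a countably additive measure extending the given content, and the full axiom of extensionality. Both choice schemes of $\cF[\PP]$ are kept in all types. The main result, Theorem \ref{thm:main}, concerns proofs in $\cP$ of sentences
\[
\forall z\left(\forall u^0B_\forall(z,u)\to\exists v^0C_\exists(z,v)\right)
\]
in the language of contents, where the arguments of $z$ are numbers, points or events. It provides a bar-recursive bound on $u$ and $v$ which depends only on a majorant of $z$ and holds in every content space. So the bounds have the same uniformity and lie in the same class as those in \cite{NP}. For proofs in a restricted fragment $\cP_r$, which still has countable unions and countable additivity, the bound is definable in G\"odel's $\mathsf{T}$. Moreover, the metatheorem of \cite{NP} remains true in its full generality when a large class of theorems of $\cP$ are admitted as lemmas (Theorem \ref{thm:lemmas}).\\

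One might hope that the metatheorem of \cite{NP} holds word for word once the axioms of a probability measure are added. We show that this is false, for two independent reasons: parameters may take sequences as arguments, and statements may treat the whole $\sigma$-algebra as their algebra of events. We also show that $\mathsf{T}$ is the right class of bounds for $\cP_r$, and that one further recursor takes us beyond it.\\

Several earlier works come close to this question. Kreuzer \cite{Kre2015} extracts terms of $\mathsf{T}$ from proofs that use Lebesgue measure on Cantor space, and he even allows all sets to be measurable, which we do not. His result concerns one fixed space, so it gives no uniformity, and it does not include dependent choice. Neri, Oliva and Pischke \cite{NOP} extend \cite{NP} by a translation based on outer measure and by Kohlenbach's uniform boundedness principle \cite{Koh2006}, from which they derive $\sigma$-additivity of the content. This does not supply countable unions. Indeed, uniform boundedness over the sample space implies that an event which is the pointwise union of a sequence of events is the union of finitely many of them. Kohlenbach, Neri and Wei \cite{KNW} extract bounds from proofs that use saturation in structures axiomatized in positive bounded logic. Closure under countable unions is not preserved by ultraproducts, so it cannot be an axiom there. The model-theoretic work of Due\~nez and Iovino \cite{DI} uses Loeb measures to show that certain uniform bounds exist, but does not control their complexity. The relation between uniform boundedness and Loeb's construction is raised in \cite{NOP} as a subject under investigation.\\

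Our proof goes through conservation theorems. We start from a model of $\cF[\PP]$ with one instance of uniform boundedness, and extend its content to a measure by the argument of Loeb \cite{Loe1975}. The main work is to build all finite types over the result. For $\cP$ we use an effective version of the Kleene--Kreisel functionals in which finite pieces of information are replaced by countable ones. Functionals of this kind go back to Hartley \cite{Har1983}. Our density lemma adapts the classical one (see \cite{Ber1993,SW2012}), and extensionality is derived from it as in \cite{LM1984}. For $\cP_r$ we use functionals that preserve a given family of sequences, in the manner of Banach--Mazur functionals \cite{Mul1982} and quasi-Borel spaces \cite{HKSY}.

\section{Preliminaries}

We use the notation of \cite{Koh2008,NP}. In particular, $\tau(\rho)$ is the type of maps from $\rho$ to $\tau$. Numbered references to \cite{NP} are to the preprint of 2024.

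\subsection{Systems for contents}

The system $\cF[\PP]$ is weakly extensional Peano arithmetic in all finite types over the ground types $0$ (numbers), $\Omega$ (points) and $S$ (events), together with the schemes
\begin{gather*}
\forall\ul x\exists\ul y\,A_0(\ul x,\ul y)\to\exists\ul Y\forall\ul x\,A_0(\ul x,\ul Y\ul x),\tag{$\QFAC$}\\
\forall n^0,\ul y\,\exists\ul z\,A(n,\ul y,\ul z)\to\exists\ul f\,\forall n^0A(n,\ul f(n),\ul f(n+1)),\tag{$\DC$}
\end{gather*}
where $A_0$ is quantifier-free and $A$ is arbitrary. It has constants $\mathrm{eq}$, $\in$, $\cup$, $(\cdot)^c$, $\emptyset$, a point $c_\Omega$, and a constant $\PP$ of type $1(S)$. The axioms say that $\mathrm{eq}$ defines an equivalence relation $=_\Omega$, that $\in$ is a $0/1$-valued membership relation respecting the Boolean operations, and that $\PP$ is monotone and $[0,1]$-valued with
\[
\PP(\emptyset)=_\RR0,\qquad\PP(\emptyset^c)=_\RR1,\qquad\PP(A\cup A')+\PP(A\cap A')=_\RR\PP(A)+\PP(A').
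\]
(The second equation is a correction made in \cite{NOP}.) We call the language $\cL$.

Prime formulas are equations of type $0$. The relations $=_S$ and $\subseteq$ are defined through $\in$, and equality at higher types is pointwise. In place of the extensionality axioms $x=_\rho y\to fx=_\tau fy$, the system has the rule $\QFER$, which infers $A_0\to r[s]=_\tau r[t]$ from $A_0\to s=_\rho t$ for quantifier-free $A_0$. Reals are coded by objects of type $1$, so that $\leq_\RR$ is $\Pi^0_1$ and $<_\RR$ is $\Sigma^0_1$. The canonical code $(r)_\circ$ of a real $r$ is arithmetically definable from any code of $r$.

The \emph{restricted} system $\cF_r[\PP]$ has no $\DC$, only quantifier-free induction, and only the recursor $R_0$. To make up for the missing recursors, it has case distinction $\cond$ at each abstract ground type, with $\cond\,0\,a\,b=a$ and $\cond\,(n+1)\,a\,b=b$, and a constant for finite unions, with $x\in\bigcup_{i\leq n}A(i)\leftrightarrow\exists i\leq n\,(x\in A(i))$. In unrestricted systems these are abbreviations.

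\begin{definition}
Write a type as $\xi(\rho_k)\dots(\rho_1)$ with $\xi$ ground and $k\geq0$. It is \emph{small} if every $\rho_i$ is $0$, \emph{flat} if every $\rho_i$ is ground, and \emph{admissible} if every $\rho_i$ is small. A formula is \emph{small} if all its quantifiers have small types, and \emph{arithmetical} if they all have type $0$. A \emph{$\forall$-formula} (\emph{$\exists$-formula}) is a quantifier-free formula preceded by universal (existential) quantifiers of admissible types.
\end{definition}

For example, sequences of reals, families of events, sequences of random variables, transformations of $\Omega$ and set functions on $S$ all have flat types.

\subsection{Bound extraction for contents}

A \emph{content space} is a non-empty set $\Omega$ with an algebra $S\subseteq2^\Omega$ and a probability content $\PP$. It determines the full type structure $\mathcal{S}^{\omega,\Omega,S}$ and the structure $\mathcal{M}^{\omega,\Omega,S}$ of strongly majorizable functionals. Majorizability $\gtrsim$ is lifted to all types from $n\gtrsim_0m:\equiv n\geq m$, $n\gtrsim_\Omega x:\equiv n\geq1$ and $n\gtrsim_SA:\equiv n\geq\PP(A)$. Thus every functional with values in $\Omega$ or $S$ is majorized by the constant $1$, and majorants of objects of flat type have degree at most $1$. Sentences of type $\Delta$ are those of the form $\forall\ul a\exists\ul b\leq\ul r\,\ul a\,\forall\ul c\,A_0$ with admissible types and closed terms $\ul r$.

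\begin{theorem}[{\cite[Theorem 8.9]{NP}}]\label{thm:NP}
Let $\mathcal{C}^\omega$ be $\cF[\PP]$ or one of its extensions in \cite{NP}, let $\beth$ be a set of sentences of type $\Delta$, and let $\tau$ be admissible. Suppose that $\mathcal{C}^\omega+\beth$ proves a sentence
\begin{equation}\label{eq:thm}
\forall z^\tau\left(\forall u^0B_\forall(z,u)\to\exists v^0C_\exists(z,v)\right)
\end{equation}
with a $\forall$-formula $B_\forall$ and an $\exists$-formula $C_\exists$. Then one can extract a bar-recursive functional $\Phi$ such that
\begin{equation}\label{eq:bound}
\mathcal{S}^{\omega,\Omega,S}\models\forall u\leq\Phi(z^*)\,B_\forall(z,u)\to\exists v\leq\Phi(z^*)\,C_\exists(z,v)
\end{equation}
for every model of $\mathcal{C}^\omega+\beth$ given by a content space and all $z^*\gtrsim z$. If $z^*$ has degree at most $1$, then $\Phi$ is total and computable. Tuples of variables and finitely many premises are allowed.
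\end{theorem}

We have suppressed two further parameters of the original statement, which play no role below. The following auxiliary systems will mediate between contents and measures.

\begin{definition}
The system $\cW$ extends $\cF[\PP]$ by constants $\pt$ of type $\Omega(S)$ and $\mx$ of type $S(0)(0(S(0)))$, with the axioms
\[
\forall x^\Omega,A^S\,(x\in A\to\pt(A)\in A),\qquad\forall\Psi^{0(S(0))},A^{S(0)}\,(\Psi A\leq_0\Psi(\mx\,\Psi)).
\]
The system $\cW_r$ extends $\cF_r[\PP]$ by these constants and axioms and by $\Pi^0_1$-comprehension.
\end{definition}

Note that $\cW_r$ proves comprehension and induction for arithmetical formulas with arbitrary parameters, and that $\cW_r\subseteq\cW$. The axiom for $\mx$ is a form of uniform boundedness. It is false in $\mathcal{S}^{\omega,\Omega,S}$, but it is eliminated in the usual way.

\begin{proposition}[essentially \cite{Koh2006}, see also \cite{NOP}]\label{pro:W}
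Suppose that $\pt$ and $\mx$ do not occur in \eqref{eq:thm}.
\begin{enumerate}
\item Theorem \ref{thm:NP} remains true if $\pt$, $\mx$ and their axioms are added to $\mathcal{C}^\omega$.
\item If \eqref{eq:thm} is proved in $\cW_r$, then $\Phi$ uses only $R_0$ and the bar recursor $B_{0,1}$ of lowest type. If in addition $\tau$ is flat, then $\Phi$ is definable in G\"odel's $\mathsf{T}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The proof of Theorem \ref{thm:NP} has three steps. The functional interpretation tolerates new constants with universal axioms \cite[Lemma 8.3]{NP}. The extracted terms are then majorized in $\mathcal{M}^{\omega,\Omega,S}$ \cite[Lemma 8.8]{NP}. The final passage to $\mathcal{S}^{\omega,\Omega,S}$ concerns only the conclusion. So it suffices to interpret the two constants in $\mathcal{M}^{\omega,\Omega,S}$. Let $\pt$ choose a point of each non-empty event. If $\Psi^*\gtrsim\Psi$, then $\Psi$ is bounded by $\Psi^*(\lambda n.1)$, because $\lambda n.1$ majorizes every sequence of events. Let $\mx\,\Psi$ be an argument at which $\Psi$ is maximal. Both functionals are majorized by the constant $1$.

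(2) With $\pt$, the monotonicity of $\PP$ can be stated universally. The functional interpretation of $\Pi^0_1$-comprehension needs only $R_0$ and $B_{0,1}$, and these have majorants built from $R_0$ and $B_{0,1}$ \cite[Chapter 11]{Koh2008}. The constants for $\cond$ and finite unions are majorized by $1$. So the same three steps give a bound in $R_0$ and $B_{0,1}$. Closed terms of degree at most $2$ in this calculus denote functionals definable in $\mathsf{T}$ \cite[Section 4]{Koh1999}.
\end{proof}

\section{Systems for probability measures}

We keep the type $S$ for the algebra about which a theorem speaks, and add a ground type $\oS$ for a $\sigma$-algebra containing it. A system with a single type of events is treated in Corollary \ref{cor:one}. The new constants are:
\begin{itemize}
\item $\iota$ of type $\oS(S)$, for the inclusion;
\item $\in$ of type $0(\oS)(\Omega)$ and $(\cdot)^c$ of type $\oS(\oS)$;
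\item $\bigcup$ of type $\oS(\oS(0))$;
\item $\oP$ of type $1(\oS)$.
\end{itemize}
Equality and inclusion at $\oS$ are defined through $\in$. The other set operations, finite or countable, are defined from $\bigcup$, $(\cdot)^c$ and $\cond$. With $U,U'$ of type $\oS$ and $(U_n)$ of type $\oS(0)$, the axioms are the universal closures of
\begin{align*}
&{\in}xU\leq_01\land(x\in\iota A\leftrightarrow x\in A)\land(x\in U^c\leftrightarrow x\notin U),\tag*{$(\sigma)_1$}\\
&x\in\textstyle\bigcup_nU_n\leftrightarrow\exists n\,(x\in U_n),\tag*{$(\sigma)_2$}\\
&\oP(\iota A)=_\RR\PP(A)\land\oP(U\cup U')+\oP(U\cap U')=_\RR\oP(U)+\oP(U'),\tag*{$(\sigma)_3$}\\
&U\subseteq U'\to\oP(U)\leq_\RR\oP(U'),\tag*{$(\sigma)_4$}\\
&\forall k\exists m\left(\oP(\textstyle\bigcup_nU_n)\leq_\RR\oP(\bigcup_{n\leq m}U_n)+2^{-k}\right),\tag*{$(\sigma)_5$}\\
&\forall k\exists A^S\left(\oP(U\mathbin{\triangle}\iota A)\leq_\RR2^{-k}\right).\tag*{$(\sigma)_6$}
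\end{align*}

\begin{definition}
The system $\cP_r$ is $\cF_r[\PP]$, with all schemes and rules extended to the new language, plus $(\sigma)_1$--$(\sigma)_6$. The system $\cP$ is obtained in the same way from $\cF[\PP]$, and has in addition the extensionality axioms in all types and the coding convention $\oP(\iota A)=_1\PP(A)$.
\end{definition}

Every probability space $(\Omega,\oS,\oP)$, together with an algebra $S$ generating $\oS$, gives a model of $\cP$. One may take $S=\oS$.

\begin{lemma}\label{lem:basic}
The following hold provably in $\cP_r$.
\begin{enumerate}
\item Every arithmetical formula is equivalent to a quantifier-free one.
\item $\oP$ is countably additive and continuous from above.
\item $\forall M^2,f^1,g^1\,(f=_1g\to Mf=_0Mg)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $f^1$, put $U_n:=\cond\,(fn)\,(\iota(\emptyset^c))\,(\iota\emptyset)$. Then $\exists n\,(fn=0)$ is equivalent to the quantifier-free formula $c_\Omega\in\bigcup_nU_n$. In this way number quantifiers are removed one at a time.

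(2) By (1) we have arithmetical induction, so $(\sigma)_3$ and $(\sigma)_4$ give finite additivity. The axioms $(\sigma)_4$ and $(\sigma)_5$ let us pass to the limit. Continuity from above follows by taking complements.

(3) By (1), the formula $f=_1g$ is equivalent to one that can serve as $A_0$ in $\QFER$.
\end{proof}

\begin{remark}
By (1) and $\QFAC$, there is a functional $\mu$ returning the least zero of any $f^1$ that has one. It is not majorizable, since it is unbounded on $0/1$-sequences. Used as the stopping functional of a bar recursion, it never stops along the sequences $1^n$. It therefore yields a function $b$ with $b(n)=b(n+1)+1$ for all $n$, which is absurd. So the proof of Theorem \ref{thm:NP} cannot be applied to $\cP$ directly.
\end{remark}

\section{Extending a content to a measure}\label{sec:loeb}

In this section, $\fA$ is a many-sorted first-order model of the theorems of $\cW_r$. It may be nonstandard and non-extensional. We write $\NN$, $\Omega$ and $S$ for its objects of ground type, the last two taken modulo $=_\Omega$ and $=_S$, and we view events as subsets of $\Omega$. Numbers and reals are those of $\fA$.

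The formula $A\subseteq A'$ is equivalent to $\pt(A\setminus A')\notin A\setminus A'$. So equality at each ground type is provably equivalent to a quantifier-free formula, and $\QFER$ gives:
\begin{equation}\label{eq:flat}
\text{$\cW_r$ proves that every object of flat type respects equality of its arguments.}
\end{equation}

The next lemma contains the only use of $\mx$.

\begin{lemma}\label{lem:envelope}
Let $A^{S(0)(0)}$ and $r^{1(0)}$ be objects of $\fA$ such that $A(n,m)$ increases with $m$ and $\PP(A(n,m))\leq r(n)$ for all $n,m$. Then there is an $O^{S(0)}$ in $\fA$ with $A(n,m)\subseteq O(n)$ and $\PP(O(n))\leq r(n)$ for all $n,m$.
\end{lemma}
\begin{proof}
Otherwise
\[
\forall O\exists m\exists n\left(A(n,m)\not\subseteq O(n)\lor\PP(O(n))>r(n)\right).
\]
The matrix is $\Sigma^0_1$, so $\QFAC$ gives a $\Psi$ such that $m=\Psi O$ works for each $O$. Put $N:=\Psi(\mx\,\Psi)$ and $O:=\lambda n.A(n,N)$. Since $\Psi O\leq N$, neither disjunct holds for $m=\Psi O$ and any $n$.
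\end{proof}

\begin{definition}
A family $(U_n)_{n\in\NN}$ of arbitrary subsets of $\Omega$ is \emph{approximable} if $\fA$ contains $I,O$ of type $S(0)(0)$ such that, for all $n,k$,
\[
I(n,k)\subseteq U_n\subseteq O(n,k)\quad\text{and}\quad\PP(O(n,k))\leq\PP(I(n,k))+2^{-k}.
\]
Single sets are treated as constant families, and several indices are coded by pairing.
\end{definition}

Monotonicity gives $\PP(O(n,k))\leq\PP(O(n,k'))+2^{-k}$ for all $k,k'$. Hence $\ell(U_n):=\lim_k\PP(O(n,k))$ exists. It is the unique real with $\PP(A)\leq\ell(U_n)\leq\PP(A')$ for all events $A\subseteq U_n\subseteq A'$, so it depends only on the set $U_n$. By arithmetical comprehension, the sequence $n\mapsto(\ell(U_n))_\circ$ belongs to $\fA$.

\begin{lemma}[after Loeb \cite{Loe1975}]\label{lem:loeb}
\leavevmode
\begin{enumerate}
\item Sequences of events in $\fA$ are approximable, and approximable families are closed under termwise complements and binary unions. The function $\ell$ extends $\PP$, is monotone, and satisfies $\ell(U\cup U')+\ell(U\cap U')=\ell(U)+\ell(U')$. Further, $\ell(U_n\mathbin{\triangle}I(n,k))\leq2^{-k}$.
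\item If $(U_{n,j})$ is approximable, then so are $(\bigcup_{j\leq m}U_{n,j})_{n,m}$ and $(\bigcup_jU_{n,j})_n$, and
\[
\forall n,k\,\exists m\left(\ell(\textstyle\bigcup_jU_{n,j})\leq\ell(\bigcup_{j\leq m}U_{n,j})+2^{-k}\right).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For complements, complement and exchange $I$ and $O$. For unions and intersections, combine the approximations of precision $k+1$. The stated properties of $\ell$ follow from those of $\PP$ in the limit.

(2) Let $I,O$ approximate $(U_{n,j})$, and put
\[
I'(n,k,m):=\bigcup_{j\leq m}I(n,j,k+j+2),\qquad O'(n,k,m):=\bigcup_{j\leq m}O(n,j,k+j+2).
\]
Finite subadditivity gives $\PP(O'(n,k,m))\leq\PP(I'(n,k,m))+2^{-k-1}$. So the finite unions are approximable. By arithmetical comprehension, $\fA$ contains the reals $r(n,k):=\sup_m\PP(I'(n,k,m))$ and a function $m(n,k)$ such that $I''(n,k):=I'(n,k,m(n,k))$ has content greater than $r(n,k)-2^{-k-1}$. Lemma \ref{lem:envelope} gives events $O''(n,k)$ which contain $O'(n,k,m)$ for all $m$ and have content at most $r(n,k)+2^{-k-1}$. Then $I'',O''$ approximate $(\bigcup_jU_{n,j})_n$. Since $I''(n,k)\subseteq\bigcup_{j\leq m(n,k)}U_{n,j}$, the displayed inequality holds with $m=m(n,k)$.
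\end{proof}

We shall twice build a new type structure $\fB$ whose ground domains for $0,\Omega,S$ are $\NN,\Omega,S$. To compare it with $\fA$, define a relation $\sim$ between objects of $\fA$ and objects of $\fB$. At ground types, $a\sim b$ means that they denote the same element. At higher types, $a\sim b$ means that $aa'\sim bb'$ whenever $a'\sim b'$. At small types this just says that $a$ and $b$ have the same values.

\begin{lemma}\label{lem:compare}
Suppose that the two interpretations of each constant of $\cL$ are related, and that each object of small type in either structure is related to an object of the other. If $\varphi$ is a small formula of $\cL$ and $\ul a\sim\ul b$, then $\fA\models\varphi(\ul a)$ if and only if $\fB\models\varphi(\ul b)$.
\end{lemma}
\begin{proof}
Terms have related values under related assignments. This settles prime formulas, and the claim follows by induction on $\varphi$.
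\end{proof}

The relation $\sim$ is invariant under pointwise equality on either side. So the combinators are always related, and the defining equations of a recursor carry the relation from $n$ to $n+1$.

\section{Conservation in the presence of dependent choice}\label{sec:full}

For variables $\ul z$ of admissible types, let $\mathrm{Ext}(\ul z)$ say that each $z_i$ takes equal values on equal tuples of arguments. This section is devoted to the following result.

\begin{theorem}\label{thm:cons}
Let $\varphi(\ul z)$ be a small formula of $\cL$ whose free variables have admissible types. If $\cP\vdash\varphi(\ul z)$, then $\cW\vdash\mathrm{Ext}(\ul z)\to\varphi(\ul z)$. In particular, if the types of $\ul z$ are flat, then $\cW\vdash\varphi(\ul z)$.
\end{theorem}

The last sentence follows from \eqref{eq:flat}. By the completeness theorem, it suffices to fix a countable model $\fA$ of $\cW$ and objects $\ul z$ satisfying $\mathrm{Ext}(\ul z)$, and to show $\fA\models\varphi(\ul z)$. We do this by constructing a model of $\cP$ over $\fA$.

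\subsection{A universe of countable sets}

Because of $\DC$, the model $\fA$ satisfies countable choice and comprehension over $\NN$ for all formulas. We use the usual interpretation of set theory by well-founded trees \cite[Section VII.3]{Sim2009}, with points and events as urelements. A code is a well-founded tree on $\NN$ in $\fA$, some of whose leaves are labelled by points or events. The labels are given by sequences of types $\Omega(0)$ and $S(0)$. A labelled leaf denotes its label, and any other node denotes the set of the denotations of its children. Equality and membership are defined by recursion along the trees. Let $\HH$ be the resulting structure.

As in the case without labels, $\HH$ satisfies extensionality for sets, foundation, pairing, union and infinity, and every set is countable and has a transitive closure. Separation, collection and dependent choice hold in $\HH$ for all properties definable in $\fA$. For separation, select children of the root by comprehension. For the other two, choose a sequence of codes by countable choice or $\DC$ and graft them below a new root. The natural numbers of $\HH$ are $\NN$. The functions in $\HH$ from $\NN^k$ to $\NN$, $\Omega$ or $S$ are exactly those given by objects of small type in $\fA$.

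\begin{lemma}[by the method of \cite{Fel1971}]\label{lem:generic}
There is a map $e$ from the ordinals of $\HH$ onto $\HH$ such that separation and collection hold in $\HH$ for all properties definable in $(\fA,e)$.
\end{lemma}
\begin{proof}
Force with the functions in $\HH$ whose domain is an ordinal, ordered by extension. As $\fA$ is countable, some filter $G$ meets every dense class definable in $\fA$ with parameters. Its union $e$ is defined on all ordinals and is onto. Only a predicate is added, and the quantifiers keep their old range. For each formula, the forcing relation is therefore definable in $\fA$, and the formula holds in $(\fA,e)$ exactly when a member of $G$ forces it.

The intersection of a definable family of dense open classes indexed by a set is dense. Indeed, enumerate the index set, choose successive extensions by dependent choice, and take their union. Given a set $a$ and a formula $\psi$, some $p\in G$ thus decides $\psi(u)$ for all $u\in a$. This reduces separation for $\psi$ to separation for $p\Vdash\psi$. Likewise, if $\forall u\in a\,\exists v\,\psi(u,v)$ holds, then some $p\in G$ satisfies $\forall u\in a\,\exists v\,(p\Vdash\psi(u,v))$. Collection for this formula gives collection for $\psi$.
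\end{proof}

From now on, ``definable'' refers to $(\fA,e)$. Replacement, induction and recursion on $\NN$ and on $\in$ are available for all definable properties. Choices can be made definably by taking least $e$-indices.

\subsection{The ground domains}

Put $D_0:=\NN$, $D_\Omega:=\Omega$ and $D_S:=S$. The \emph{Borel codes} in $\HH$ are generated from $(0,A)$ for $A\in S$ by forming $(1,b)$ for a code $b$ and $(2,f)$ for a sequence $f\in\HH$ of codes. Reading these as an event, a complement and a union, each code $b$ denotes a subset $\llbracket b\rrbracket$ of $\Omega$. The relation $x\in\llbracket b\rrbracket$ is definable in $\fA$, by recursion on $b$.

Every $\llbracket b\rrbracket$ is approximable, by induction on $b$. At a union, countable choice in $\fA$ turns approximations of the individual terms into an approximation of the family, and Lemma \ref{lem:loeb} applies. For the same reason, every sequence of codes in $\HH$ denotes an approximable family.

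Let $D_{\oS}$ consist of the codes that have the least $e$-index among all codes for the same set. Interpret $\iota$, $\in$, $(\cdot)^c$ and $\bigcup$ by the actual set operations. Let $\oP(b)$ be the code $\PP(A)$ if $\llbracket b\rrbracket=A\in S$, and $(\ell(\llbracket b\rrbracket))_\circ$ otherwise. By Lemma \ref{lem:loeb}, the axioms $(\sigma)_1$--$(\sigma)_6$ and the coding convention hold when sequences range over $\HH$. At each ground type $\xi$, the defined equality is identity on $D_\xi$.

Apart from the combinators and recursors, there are finitely many constants, and all have admissible types. Each of them, and each $z_i$, determines a definable operation whose arguments are functions $\NN^k\to D_\xi$ in $\HH$ (with $k\geq0$) and whose values lie in some $D_{\xi'}$. For $z_i$, this is where $\mathrm{Ext}(\ul z)$ is used. We call these the \emph{basic operations}.

Add to the language of set theory predicates for the classes $D_\xi$ and for the graphs of $e$ and of the basic operations. A \emph{$\Sigma$-formula} is built from atomic and negated atomic formulas by $\land$, $\lor$, bounded quantifiers and $\exists$. A \emph{$\Sigma$-class} is a class defined by a $\Sigma$-formula with parameters. We use two standard consequences of separation and collection \cite{Bar1975}. First, a true $\Sigma$-formula is true in some transitive set ($\Sigma$-reflection). Second, there is a $\Sigma$-formula ``$t\in W_c$'' in $t$ and $c$ such that every $\Sigma$-class is $W_c$ for some set $c$.

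\subsection{Functionals determined by countable information}

The \emph{tokens} of ground type $\xi$ are the elements of $D_\xi$, and two of them are \emph{consistent} if they are equal. A class of tokens is consistent if any two of its members are. A token of type $\tau(\rho)$ is a pair $(a,t)$, where $a\in\HH$ is a consistent set of tokens of type $\rho$ and $t$ is a token of type $\tau$. Two tokens $(a,t)$ and $(a',t')$ are consistent if $a\cup a'$ is inconsistent or $t,t'$ are consistent. For each type, these notions are defined by bounded formulas.

We write a token of type $\xi(\rho_k)\dots(\rho_1)$ as $(a_1,\dots,a_k;d)$ with $d\in D_\xi$. Two such tokens are inconsistent exactly when all $a_i\cup a_i'$ are consistent and $d\neq d'$.

A \emph{partial object} is a consistent $\Sigma$-class of tokens of one type. Application is defined by
\[
xy:=\{t\mid\exists a\,(a\subseteq y\land(a,t)\in x)\},
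\]
and it takes partial objects to partial objects. An \emph{operator} $\Gamma(X_1,\dots,X_k)$ is given by a $\Sigma$-formula in which the class variables $X_i$ occur only positively, and is required to take partial objects to partial objects. Application is an operator, and operators are closed under composition. Operators are monotone. By $\Sigma$-reflection, with the $x_i$ treated as predicates, and by separation,
\begin{equation}\label{eq:cont}
t\in\Gamma(\ul x)\iff t\in\Gamma(\ul a)\text{ for some sets }a_i\subseteq x_i.
\end{equation}
Let $\Lambda\Gamma$ be the class of tokens $(a_1,(a_2,\dots(a_k,t)\dots))$ with $t\in\Gamma(\ul a)$. It is consistent, because $\Gamma(\ul a)\cup\Gamma(\ul a')\subseteq\Gamma(\ul a\cup\ul a')$ whenever all $a_i\cup a_i'$ are consistent. So $\Lambda\Gamma$ is a partial object, and $(\Lambda\Gamma)\ul x=\Gamma(\ul x)$ by \eqref{eq:cont}.

A partial object of ground type is \emph{total} if it is a singleton $\{d\}$, which we identify with $d$. A partial object $x$ of higher type is total if $xy$ is total for all total $y$. Let $\fB$ be the structure of total objects. Quantifiers over objects are quantifiers over indices $c$, so the truth in $\fB$ of each formula is definable.

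\begin{lemma}[Density]\label{lem:density}
For each type, every consistent set $a$ of tokens is contained in a total object $\tot(a)$, and the relation $t\in\tot(a)$ is $\Sigma$ in $t$ and $a$.
\end{lemma}
\begin{proof}
We use induction on the type $\xi(\rho_k)\dots(\rho_1)$. Fix a default element of $D_\xi$.

Let $s=(b_1,\dots,b_l;d_s)$ and $s'=(b_1',\dots,b_l';d_{s'})$ be inconsistent tokens of type $\rho_i$. Then $d_s\neq d_{s'}$ and each $b_j\cup b_j'$ is consistent. The induction hypothesis gives a tuple of total objects
\[
\ul w_{s,s'}:=\tot(b_1\cup b_1'),\dots,\tot(b_l\cup b_l').
\]
It is symmetric in $s,s'$, and $x\,\ul w_{s,s'}=\{d_s\}$ for every partial object $x$ containing $s$.

Let $Q$ be the set of triples $(i,s,s')$ such that $s$ and $s'$ are inconsistent and each occurs in the $i$-th component of some member of $a$. An \emph{answer} for partial objects $\ul x$ is a function $r\in\HH$ on $Q$ with $r(i,s,s')\in x_i\,\ul w_{s,s'}$ throughout. There is at most one answer, and it is symmetric in $s,s'$. If $\ul x$ is total, an answer exists by replacement.

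Say that $(\ul a;d)\in a$ \emph{survives} $r$ if $r(i,s,s')=d_s$ for all $(i,s,s')\in Q$ with $s\in a_i$. Any two survivors $(\ul a;d)$ and $(\ul a';d')$ have $d=d'$. Otherwise, as $a$ is consistent, there would be an $i$ and inconsistent $s\in a_i$, $s'\in a_i'$, and then $d_s=r(i,s,s')=r(i,s',s)=d_{s'}$.

Define $\Gamma(\ul x)$ to be empty if $\ul x$ has no answer. Otherwise let it be the singleton of the common value of the survivors, or of the default element if there are none. This is an operator, uniformly in $a$, and $\Lambda\Gamma$ is total. Put $\tot(a):=a\cup\Lambda\Gamma$.

It remains to see that any $(\ul a;d)\in a$ and $(\ul c;d')\in\Lambda\Gamma$ are consistent. Suppose that all $a_i\cup c_i$ are consistent. The answer for $\ul c$ is then also the answer for $\ul a\cup\ul c$. So $(\ul a;d)$ survives it, and $d=d'$.
\end{proof}

\begin{lemma}\label{lem:model}
With the constants interpreted as below, $\fB$ is a model of $\cP$.
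\end{lemma}
\begin{proof}
\emph{Combinators and recursors.} The combinators are obtained by applying $\Lambda$ to the right-hand sides of their defining equations. For a recursor, let $t\in\Gamma(N,Y,Z)$ mean that there are $n\in N$ and a sequence of sets $c_0,\dots,c_n$ with
\[
c_0\subseteq Y,\qquad c_{i+1}\subseteq Z\,c_i\,\{i\}\text{ for }i<n,\qquad t\in c_n.
\]
Termwise unions of such sequences are again such sequences. By collection, every subset of $r_n:=\Gamma(\{n\},y,z)$ is therefore contained in the last term of one of them. With \eqref{eq:cont}, this gives $r_0=y$ and $r_{n+1}=z\,r_n\{n\}$. By induction, $r_n$ is consistent, and it is total if $y$ and $z$ are. So $\Lambda\Gamma$ interprets the recursor. For simultaneous recursion, use tuples of sets $c_i$.

\emph{Basic operations.} The values of a total object of small type form a function in $\HH$, by replacement. Conversely, each function $\NN^k\to D_\xi$ in $\HH$ defines an operator, and hence a total object. For a basic operation $F$, let $d\in\Gamma(\ul X)$ mean that there are functions $\ul f$ in $\HH$ with $F(\ul f)=d$ and $f_i(\ul n)\in X_i\,\ul n$ for all $i$ and $\ul n$. For consistent $\ul X$ there is at most one such $\ul f$, and for total $\ul X$ there is one. So $\Lambda\Gamma$ is a total object representing $F$. The axioms on these constants quantify only over small types. They hold in $\fB$ because they hold over $\HH$.

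\emph{Induction.} This holds because truth in $\fB$ is definable for each formula.

\emph{Extensionality.} Let $x,x'$ be total and equal, that is, with the same values on all total arguments. Then $x\cup x'$ is consistent. Indeed, suppose that $(\ul a;d)\in x$ and $(\ul a';d')\in x'$ with all $a_i\cup a_i'$ consistent. On the arguments $\tot(a_i\cup a_i')$, the objects $x$ and $x'$ take the values $d$ and $d'$, so $d=d'$. Now let $f$ and $\ul w$ be total with $fx\ul w$ of ground type. The singletons $fx\ul w$ and $fx'\ul w$ are both contained in the consistent class $f(x\cup x')\ul w$, so they agree. This also validates $\QFER$.

\emph{Quantifier-free choice.} Using a characteristic term, we may write the premise as $\forall\ul x\exists\ul y\,(g\ul x\ul y=0)$ for a total object $g$. Call an ordinal $\alpha$ \emph{suitable} if $e(\alpha)$ is a tuple of consistent sets of tokens of the types of $\ul y$. In that case, let $\ul y^\alpha$ be the result of applying $\tot$ to its components. Let $t\in\Gamma_j(\ul X)$ mean that there is a suitable $\alpha$ with
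\[
0\in g\ul X\ul y^\alpha,\qquad\forall\beta<\alpha\left(\beta\text{ suitable}\to\exists n>0\,(n\in g\ul X\ul y^\beta)\right),\qquad t\in y^\alpha_j.
\]
This is a $\Sigma$-formula, positive in $\ul X$. For consistent $\ul X$, at most one $\alpha$ satisfies the first two conditions, so $\Gamma_j$ is an operator.

Let $\ul x$ be total. By the premise and \eqref{eq:cont}, there are consistent sets $\ul b$ with $0\in g\ul x\ul b$. As $e$ is onto, some suitable $\alpha$ has $0\in g\ul x\ul y^\alpha$. The least such $\alpha$ also satisfies the second condition, because every $g\ul x\ul y^\beta$ is total. So the objects $Y_j:=\Lambda\Gamma_j$ are total and satisfy $g\ul x(\ul Y\ul x)=0$.

\emph{Dependent choice.} We treat single variables, as tuples are handled componentwise. Suppose that $\fB\models\forall n,y\,\exists y'A(n,y,y')$. Total objects of each type exist by Lemma \ref{lem:density}. By recursion, taking least $e$-indices, we get a sequence $(c_n)$ in $\HH$ such that each $W_{c_n}$ is total and $\fB\models A(n,W_{c_n},W_{c_{n+1}})$. Then $f:=\{(\{n\},t)\mid t\in W_{c_n}\}$ is a total object with $f\{n\}=W_{c_n}$.
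\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
We check the hypotheses of Lemma \ref{lem:compare}. The objects of small type of both $\fA$ and $\fB$ give exactly the corresponding functions in $\HH$. The constants given by basic operations are related by construction, and likewise $\ul z\sim\ul z^{\fB}$ for the objects $\ul z^\fB$ representing $\ul z$. The recursors are related by induction on their number argument, which is available because $\sim$ is definable at each type. By Lemma \ref{lem:model}, $\fB\models\varphi(\ul z^\fB)$. Hence $\fA\models\varphi(\ul z)$.
\end{proof}

\section{Conservation for the restricted system}

The preceding construction uses the full strength of $\DC$. For the restricted system, we first remove $\QFAC$ by the functional interpretation and then use a simpler type structure.

\begin{theorem}\label{thm:consr}
Let $\theta(\ul z,\ul b)$ be an arithmetical formula of $\cF_r[\PP]$, where $\ul z$ has flat types and $\ul b$ has small types. If $\cP_r\vdash\forall\ul z\exists\ul b\,\theta$, then $\cW_r\vdash\forall\ul z\exists\ul b\,\theta$.
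\end{theorem}
\begin{proof}
\emph{Removing choice.} Add the constant $\pt$ with its axiom, and constants $\mu$, $w$ and $h$ with the axioms
\[
fn=0\to f(\mu f)=0,\qquad\oP(U)>\oP(U')\to wUU'\in U\setminus U',\qquad\oP(U\mathbin{\triangle}\iota(hUk))\leq2^{-k}.
\]
With $\mu$, every arithmetical formula is equivalent to a quantifier-free one. With $\pt$, the monotonicity of $\PP$ can be stated universally, and $w$ and $h$ witness $(\sigma)_4$ and $(\sigma)_6$. So all axioms on the abstract types can be replaced by universal sentences. Let $\mathcal{Q}^\omega$ be the resulting system without $\QFAC$. Negative translation and functional interpretation \cite[Chapter 10]{Koh2008}, applied to the quantifier-free equivalent of $\theta$, give $\mathcal{Q}^\omega\vdash\forall\ul z\exists\ul b\,\theta$.

It now suffices to take a countable model $\fA$ of $\cW_r$ and to construct a model $\fB$ of $\mathcal{Q}^\omega$ to which Lemma \ref{lem:compare} applies, and in which each object of flat type of $\fA$ has a related object.

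\emph{The type structure.} We define sets $\fB_\rho$ together with sets $P_\rho$ of maps $\NN\to\fB_\rho$, called \emph{plots}. For $\xi\in\{0,\Omega,S\}$, let $\fB_\xi$ be $\NN$, $\Omega$ or $S$, and let $P_\xi$ consist of the maps given by objects of type $\xi(0)$ in $\fA$. Let $P_{\oS}$ consist of the approximable families $(U_n)$ such that, for each $x\in P_\Omega$, the relation $x(m)\in U_n$ has a characteristic function in $\fA$. Let $\fB_{\oS}$ consist of the members of these families. Finally, put
\begin{align*}
\fB_{\tau(\rho)}&:=\{f:\fB_\rho\to\fB_\tau\mid f\circ p\in P_\tau\text{ for all }p\in P_\rho\},\\
P_{\tau(\rho)}&:=\{q:\NN\to\fB_{\tau(\rho)}\mid(n\mapsto q(rn)(pn))\in P_\tau\text{ for all }r\in P_0,\ p\in P_\rho\}.
\end{align*}
By induction on types, constant maps are plots, and plots are closed under precomposition with members of $P_0$. It follows, by induction on the number of arguments, that a function of several arguments belongs to $\fB$ after currying exactly when it takes tuples of plots to plots. In particular, the combinators belong to $\fB$. Using pairing, the objects and plots of type $\xi(0)\dots(0)$ are just plots of type $\xi$ with several indices.

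\emph{The constants.} Objects of flat type in $\fA$ act on the ground domains by \eqref{eq:flat}, and they preserve plots. This covers $\ul z$, $\pt$, and all constants of $\cF_r[\PP]$ except the combinators, $R_0$ and finite unions. The last two are also computed in $\fA$, and their values do not depend on the objects representing their arguments. The least-zero operator $\mu$ preserves plots by arithmetical comprehension.

Interpret $\iota$, $\in$, $(\cdot)^c$, $\bigcup$ and $\cond$ at $\oS$ by the actual operations, and put $\oP(U):=(\ell(U))_\circ$. These preserve plots. For $\bigcup$, approximability follows from Lemma \ref{lem:loeb}, and the condition on membership follows from arithmetical comprehension. For $\oP$ this was noted in Section \ref{sec:loeb}, and the other cases are immediate. Lemma \ref{lem:loeb} also gives $(\sigma)_1$--$(\sigma)_6$.

\emph{The witnesses $w$ and $h$.} These must depend only on the sets involved, and not on their approximations. Each has to choose, for arguments $\ul y$, an element $a$ of $\Omega$ or $S$ satisfying a relation $R(\ul y,a)$, namely
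\[
\ell(U)>\ell(U')\to a\in U\setminus U'\qquad\text{or}\qquad\ell(U\mathbin{\triangle}a)\leq2^{-k}.
\]
Evaluated on plots, both relations have characteristic functions in $\fA$. Moreover, for all plots $\ul p$ there is a plot $q$ with $R(\ul p(n),q(n))$ for all $n$. For $h$, use the inner approximations. For $w$, let $I$ and $O'$ be inner and outer approximations of $(U_n)$ and $(U_n')$. If $\ell(U_n)>\ell(U_n')$, take the least $k$ with $\PP(I(n,k))>\PP(O'(n,k))$ and put $q(n):=\pt(I(n,k)\setminus O'(n,k))$. Otherwise put $q(n):=c_\Omega$. This is a plot by arithmetical comprehension.

Enumerate the countably many plots of the target type as $q_0,q_1,\dots$, outside $\fA$. Define $f(\ul y):=q_j(m)$, where $j$ is the least index such that $R(\ul y,q_j(m))$ holds for some $m\in\NN$, and $m$ is the least such number. The index exists by the previous paragraph, applied to constant plots. The least $m$ exists by induction in $\fA$. Given plots $\ul p$, some $q_J$ is a plot of witnesses for them. So only $q_0,\dots,q_J$ are used in computing $f(\ul p(n))$. By arithmetical comprehension and finitely many case distinctions, $n\mapsto f(\ul p(n))$ is a plot. Thus $f$ belongs to $\fB$, and it serves as $w$ or $h$.

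\emph{Conclusion.} The defined equalities are identity in $\fB$, so $\QFER$ is sound. Quantifier-free induction holds because $\fB_1=P_0$. Hence $\fB\models\mathcal{Q}^\omega$. The hypotheses of Lemma \ref{lem:compare} hold by construction, and so $\fA\models\forall\ul z\exists\ul b\,\theta$.
\end{proof}

\section{A bound extraction theorem}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\tau$ be a flat type over $0,\Omega,S$. Let $B_\forall(z,u)$ be a small $\forall$-formula and $C_\exists(z,v)$ a small $\exists$-formula of $\cL$, with no other free variables. Suppose that
\[
\cP\vdash\forall z^\tau\left(\forall u^0B_\forall(z,u)\to\exists v^0C_\exists(z,v)\right).
\]
Then one can compute from the proof a total bar-recursive functional $\Phi$ such that
\[
\mathcal{S}^{\omega,\Omega,S}\models\forall u\leq\Phi(z^*)\,B_\forall(z,u)\to\exists v\leq\Phi(z^*)\,C_\exists(z,v)
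\]
for every content space $(\Omega,S,\PP)$ and all $z^*\gtrsim z$. Further:
\begin{enumerate}
\item If the proof is in $\cP_r$, then $\Phi$ is definable in G\"odel's $\mathsf{T}$.
\item Tuples of variables and finitely many premises are allowed.
\item A further premise $\forall F^1\exists m^0D(z,F,m)$ with quantifier-free $D$ in $\cL$ is allowed. The conclusion then holds whenever $\forall F\exists m\leq M(F)\,D(z,F,m)$ and $M^*\gtrsim M$, with a bar-recursive bound $\Phi(z^*,M^*)$. In this case, for proofs in $\cP_r$, the bound uses only $R_0$ and $B_{0,1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The sentence, with or without the premise in (3), is the universal closure of a small formula with flat free variables. By Theorem \ref{thm:cons}, it is provable in $\cW$. It is also logically equivalent to a sentence $\forall z\exists\ul b\,\theta$ with $\theta$ arithmetical, where $\ul b$ collects $u$, $v$, $F$ and the variables quantified in $B_\forall$ and $C_\exists$. So if it is provable in $\cP_r$, then it is provable in $\cW_r$ by Theorem \ref{thm:consr}. In either case the new proof can be found by search, and Proposition \ref{pro:W} gives $\Phi$.

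For (3), first replace the additional premise by the stronger $\forall$-formula $\forall F\exists m\leq M(F)\,D$. Then apply Proposition \ref{pro:W} with the admissible parameters $z$ and $M$.
\end{proof}

The conservation theorem also strengthens Theorem \ref{thm:NP} without any loss in the types of the parameters.

\begin{theorem}\label{thm:lemmas}
Let $\Theta$ be the set of theorems of $\cP$ of the form $\forall\ul z\,\varphi$, where $\ul z$ has flat types and $\varphi$ is a small formula of $\cL$ of arbitrary quantifier complexity. Then the conclusion of Theorem \ref{thm:NP} still holds if \eqref{eq:thm} is proved in $\mathcal{C}^\omega+\beth+\Theta$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:cons}, $\cW$ proves every member of $\Theta$. Apply Proposition \ref{pro:W}(1).
\end{proof}

Finally, we consider the system in which $S$ itself is the $\sigma$-algebra. Let $\cF[\sigma,\PP]$ extend $\cF[\PP]$ by full extensionality, a constant $\bigcup$ of type $S(S(0))$, and the axioms $(\sigma)_2$ and $(\sigma)_5$ for $S$ and $\PP$. It contains the system $\cF[\bigcup,\PP]$ of \cite{NP}.

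\begin{corollary}\label{cor:one}
The bound extraction of Theorem \ref{thm:main} holds for proofs in $\cF[\sigma,\PP]$, provided that $S$ is not an argument type of $\tau$ and does not occur in the types of the quantifiers of $B_\forall$ and $C_\exists$.
\end{corollary}
\begin{proof}
Replacing $S$ by $\oS$, and the constants by their counterparts, turns the proof into one in $\cP$. Instantiate the translated parameter by $\lambda\ul a.\iota(z\ul a)$ if $z$ has values in $S$, and by $z$ otherwise. In $\cP$, consider the logical relation generated by equality at $0$ and $\Omega$ and by $\iota A=_{\oS}U$ at $S$. The parameter and each constant of $\cL$ are related to their translations. For $\PP$, this uses the coding convention and extensionality, and for the recursors it uses induction. The quantified variables have small types not involving $S$, where the relation is equality. So the translated formulas are equivalent to the original ones, and Theorem \ref{thm:main} applies.
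\end{proof}

\section{Limits of bound extraction}

We now show that the restrictions on the form of the theorem are needed, even for the mere existence of a uniform bound. In particular, Theorem \ref{thm:NP} is false as it stands for $\cF[\sigma,\PP]$, even for statements in $\cL$.

\begin{proposition}
In each of the following cases, there is a provable sentence of the form \eqref{eq:thm} for which no functional $\Phi$ satisfies \eqref{eq:bound} in all probability spaces.
\begin{enumerate}
\item The system is $\cP_r$, and the sentence may mention $\oS$.
\item The system is $\cP_r$ or $\cF[\sigma,\PP]$, the sentence is in $\cL$, and a parameter of type $2$ is allowed.
\item The system is $\cF[\sigma,\PP]$, and the sentence is as in Theorem \ref{thm:main}, without the proviso of Corollary \ref{cor:one}.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we give, for every $N$, an instance in which the premises hold, all parameters are majorized by the constant $1$, and the least witness is $N$.

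(1) The system proves $\exists v\,(\oP(\bigcup_nU_n)<\oP(\bigcup_{n\leq v}U_n)+\frac12)$. Let $U_N$ be the whole space and let all other $U_n$ be empty.

(2) By Lemma \ref{lem:basic}(3), or by the extensionality axioms, the system proves
\[
\forall M^2,f^1,g^1\,\exists v\,(fv=gv\to Mf=Mg).
\]
Let $f$ be zero, let $g$ be the indicator function of $\{N\}$, and put $M(f'):=\min\{1,f'(N)\}$.

(3) Take parameters $y^{\Omega(0)}$, $A^{S(0)}$, $s^{\Omega(\Omega)}$, $h^{\Omega(S)}$ and $c^\Omega$, with the universal premises
\begin{gather*}
\forall n,x\,(x\in A(n)\leftrightarrow x=y(n)),\qquad\forall n\,(s(y(n))=y(n+1)),\\
\forall U^S\,(y(0)\in U\land c\notin U\to h(U)\in U\land s(h(U))\notin U).
\end{gather*}
These imply $\exists v\,(y(v)=c)$. Otherwise $U:=\bigcup A$ contains $y(0)$, omits $c$ and is closed under $s$, contrary to the last premise. Now let $\Omega:=\{0,\dots,N\}$ and $S:=2^\Omega$, with the uniform measure. Put $y(n):=\min\{n,N\}$, $A(n):=\{y(n)\}$, $s(x):=\min\{x+1,N\}$, $c:=N$, and $h(U):=\max U$ for non-empty $U$.
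\end{proof}

Example (2) is a consequence of extensionality alone. Theorem \ref{thm:cons} shows that, for the conservation of small formulas, this is the only obstacle presented by admissible parameters.

In \cite{NP}, omitting $\DC$ is enough to obtain bounds in $\mathsf{T}$. With countable unions, the recursors have to be restricted as well.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item For every function $f:\NN\to\NN$ definable in $\mathsf{T}$, there is a theorem $\forall n\exists v\,C(n,v)$ of $\cP_r$, with $C$ quantifier-free in the language of arithmetic, such that every bound on $v$ dominates $f$.
\item If the recursor $R_1$ is added to $\cP_r$, then there is such a theorem with no bound in $\mathsf{T}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the classical facts that the functions definable in $\mathsf{T}$ are the provably total functions of $\mathsf{PA}$, and that the function $F_{\varepsilon_0}$ of the fast-growing hierarchy eventually dominates them (see \cite{SW2012}).

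(1) By Lemma \ref{lem:basic}(1), $\cP_r$ contains $\mathsf{PA}$. Let $C(n,v)$ say that $v$ codes a computation of $f(n)$, for an algorithm that is provably total in $\mathsf{PA}$ and a coding with $v\geq f(n)$.

(2) By Lemma \ref{lem:basic}(1), the Turing jump is given by a closed term of type $1(1)$. Iterating it with $R_1$ gives the sequence of all finite jumps of the empty set. This yields a truth predicate for first-order arithmetic to which induction applies. So the system proves uniform $\Sigma^0_1$-reflection for $\mathsf{PA}$, and hence the totality of $F_{\varepsilon_0}$. Now choose $C$ for $F_{\varepsilon_0}$ as in (1).
\end{proof}

\section{An application of the metatheorem}

The requirement that the conclusion lie in $\cL$ still lets us analyse almost sure statements, because their finitary consequences can be derived inside $\cP$. We illustrate this for convergence. Let $E$ have type $S(0)(0)(0)$, and think of $E(a,i,j)$ as the event $|X_i-X_j|>2^{-a}$. The equation in the next result then says that $(X_n)$ converges almost surely, and the conclusion is a uniform rate of metastability in the sense of Avigad, Dean and Rute \cite{ADR2012}.

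\begin{corollary}
Let $H(z,E)$ be a small $\forall$-formula of $\cL$ with $z$ of flat type, and suppose that
\[
\cP\vdash H(z,E)\to\oP\Big(\bigcup_a\bigcap_n\bigcup_{i,j\geq n}\iota E(a,i,j)\Big)=_\RR0.
\]
Then there is a bar-recursive $\Phi$ such that, in every content space, $H(z,E)$ and $z^*\gtrsim z$ imply
\[
\forall a,k\in\NN\ \forall g:\NN\to\NN\ \exists n\leq\Phi(z^*,a,k,g)\ \Big(\PP\Big(\bigcup_{i,j\in[n,n+g(n)]}E(a,i,j)\Big)<2^{-k}\Big).
\]
If the proof is in $\cP_r$, then $\Phi$ is definable in $\mathsf{T}$.
\end{corollary}
\begin{proof}
We argue in the given system and assume $H(z,E)$. For fixed $a$, the sets $U_n:=\bigcup_{i,j\geq n}\iota E(a,i,j)$ decrease to a null set. By Lemma \ref{lem:basic}(2), $\oP(U_n)<2^{-k}$ for some $n$. The finite union in the conclusion is contained in $U_n$, so its content is below $2^{-k}$ by $(\sigma)_3$ and $(\sigma)_4$. This inequality is a small $\exists$-formula of $\cL$. Apply Theorem \ref{thm:main} with the parameters $z,E,a,k,g$, majorizing $E$ by $1$ and $g$ by $\lambda n.\max_{i\leq n}g(i)$.
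\end{proof}

\begin{remark}
The random variables need not be bounded. A process can be given by its level sets $L(n,q)=\{X_n>q\}$ for rational $q$, and these form a parameter of type $S(0)(0)$ that is majorized by $1$. Monotonicity in $q$ and tightness with a given modulus are universal conditions on $L$. So is a bound on the moments, stated as a bound on all lower sums. Inside $\cP_r$, one recovers $X_n(x)$ as $\sup\{q\mid x\in L(n,q)\}$ on the event where this is finite, which has measure $1$ by tightness. The proof may then use suprema, upper limits and their level sets in the ordinary way.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADR2012} J.~Avigad, E.~Dean and J.~Rute. A metastable dominated convergence theorem. \emph{J. Log. Anal.} 4 (2012), Paper 3.

\bibitem{Bar1975} J.~Barwise. \emph{Admissible Sets and Structures}. Springer, 1975.

\bibitem{Ber1993} U.~Berger. Total sets and objects in domain theory. \emph{Ann. Pure Appl. Logic} 60 (1993), 91--117.

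\bibitem{DI} E.~Due\~nez and J.~Iovino. Model theory and metric convergence I: Metastability and dominated convergence. arXiv:1611.09971.

\bibitem{Fel1971} U.~Felgner. Comparison of the axioms of local and universal choice. \emph{Fund. Math.} 71 (1971), 43--62.

\bibitem{Har1983} J.~P.~Hartley. The countably based functionals. \emph{J. Symbolic Logic} 48 (1983), 458--474.

\bibitem{HKSY} C.~Heunen, O.~Kammar, S.~Staton and H.~Yang. A convenient category for higher-order probability theory. In \emph{Proceedings of LICS 2017}.

\bibitem{Koh1999} U.~Kohlenbach. On the no-counterexample interpretation. \emph{J. Symbolic Logic} 64 (1999), 1491--1511.

\bibitem{Koh2005} U.~Kohlenbach. Some logical metatheorems with applications in functional analysis. \emph{Trans. Amer. Math. Soc.} 357 (2005), 89--128.

\bibitem{Koh2006} U.~Kohlenbach. A logical uniform boundedness principle for abstract metric and hyperbolic spaces. \emph{Electron. Notes Theor. Comput. Sci.} 165 (2006), 81--93.

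\bibitem{Koh2008} U.~Kohlenbach. \emph{Applied Proof Theory: Proof Interpretations and their Use in Mathematics}. Springer, 2008.

\bibitem{KNW} U.~Kohlenbach, M.~Neri and J.~Wei. Logical metatheorems for abstract spaces axiomatized in positive bounded logic II: Metric spaces and the model-theoretic uniformity principle. arXiv:2607.15958, 2026.

\bibitem{Kre2015} A.~P.~Kreuzer. Measure theory and higher order arithmetic. \emph{Proc. Amer. Math. Soc.} 143 (2015), 5411--5425.

\bibitem{Loe1975} P.~A.~Loeb. Conversion from nonstandard to standard measure spaces and applications in probability theory. \emph{Trans. Amer. Math. Soc.} 211 (1975), 113--122.

\bibitem{LM1984} G.~Longo and E.~Moggi. The hereditary partial effective functionals and recursion theory in higher types. \emph{J. Symbolic Logic} 49 (1984), 1319--1332.

\bibitem{Mul1982} P.~S.~Mulry. Generalized Banach--Mazur functionals in the topos of recursive sets. \emph{J. Pure Appl. Algebra} 26 (1982), 71--83.

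\bibitem{NOP} M.~Neri, P.~Oliva and N.~Pischke. A systematic way of analysing proofs in probability theory. arXiv:2604.08078, 2026.

\bibitem{NP} M.~Neri and N.~Pischke. Proof mining and probability theory. \emph{Forum Math. Sigma} 13 (2025), e187. Preprint arXiv:2403.00659, 2024.

\bibitem{SW2012} H.~Schwichtenberg and S.~S.~Wainer. \emph{Proofs and Computations}. Cambridge University Press, 2012.

\bibitem{Sim2009} S.~G.~Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
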